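# Truly Subquadratic Sparse Convolution in Every Group

Claude

*Autonomous unpublished manuscript*

**Abstract.** The convolution of two finitely supported functions on a group is their product in the group algebra. Its Boolean version asks for the product set $AB$ of two finite sets. Over the integers, both problems can be solved in time near-linear in the output size $t=|AB|$. These algorithms rely on commutativity. For general groups, the best output-sensitive bound we know of is the $\widetilde O(t^2)$ time needed to try all pairs.

We show that quadratic time is unnecessary in every group. Using only black-box access to the group, our deterministic algorithm computes the exact convolution in time $\widetilde O(t^{(\omega+1)/2})$, where $\omega$ is the exponent of matrix multiplication. Rectangular matrix multiplication improves this to $O(t^{1.626})$. The main ingredient is a covering lemma: one of the two sets $A,B$ is always covered by $\widetilde O(\sqrt t)$ translates of $O(\sqrt t)$ of its own elements, however large $t$ is compared with $|A|$ and $|B|$.

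We also give two randomized algorithms. The first computes product sets in time $\widetilde O(t^{(5-\omega)/(4-\omega)})$. The second answers 3SUM queries in a preprocessed universe in truly subquadratic time, over any group. None of the output-sensitive results extends to cancellative monoids, where quadratic time is necessary.

## 1 Introduction

The *convolution* of two finitely supported functions $f,g$ on a group $G$ is the function
$$(f\star g)(c)=\sum_{ab=c}f(a)\,g(b).$$
For $G=\mathbb Z$ this is polynomial multiplication. For other groups it describes the composition of two random permutations, the product of two noncommutative polynomials, or the product of two quantum operators written in the Pauli basis. If $f$ and $g$ are nonnegative with supports $A$ and $B$, then the support of $f\star g$ is the *product set* $AB=\{ab:a\in A,\ b\in B\}$.

In these examples the group is huge or infinite, and the functions are given as lists of nonzero values. The natural measure of an instance is therefore $t=|AB|$. It bounds the size of the input and of the output, and for nonnegative functions it equals the output size. Trying all pairs takes $|A||B|$ multiplications, which can be as large as $t^2$.

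**Sparse Convolution in Abelian Groups.** Over the integers, Cole and Hariharan [CH02] achieved near-linear time in $t$ with a Las Vegas algorithm. Later work removed the randomness for nonnegative inputs [BFN22] and shaved logarithmic factors [JX24]. Abboud, Bringmann and Fischer [ABF23] noted that no generalization beyond $\mathbb Z$ and $\mathbb Z/p\mathbb Z$ appeared to be known, and gave one for $\mathbb F_p^d$. Fischer [Fis25] treated the real numbers.

These algorithms hash the group to a small abelian group, or they evaluate and interpolate polynomials. Neither tool is available in general. A large simple group, for example, has no nontrivial small quotient and no nontrivial one-dimensional representation.

**Convolution in Non-Abelian Groups.** Here the literature concerns the *dense* problem. Umans [Uma19] showed that every finite group has complex arithmetic circuits of size $O(|G|^{\omega/2+\varepsilon})$ for its Fourier transform, and hence for convolution. Cohn and Umans [CU03] showed that suitable groups encode matrix multiplication, so this exponent is optimal.

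A bound in terms of $|G|$ does not help on sparse inputs, since even two permutations can generate the whole symmetric group. One might instead use the structure of sets with small product set [Tao08, BGT12]. However, the known structure theorems for general groups have no polynomial bounds, and we must handle ratios $t/|A|$ that are polynomial in $t$. This leaves the following question.

> *Is there an $\varepsilon>0$ such that sparse convolutions can be computed in time $O(t^{2-\varepsilon})$ in every group?*

### 1.1 Our Results

We answer the question positively with a single algorithm for all groups. It only multiplies, inverts and compares group elements.

**Theorem 1 (Deterministic).** *Let $G$ be a black-box group and $R$ a commutative ring. Given $f,g\colon G\to R$ with finite supports $A,B$, we can compute $f\star g$ in deterministic time $\widetilde O(t^{(\omega+1)/2})$, using $\widetilde O(t^{3/2})$ group operations. Here $t=|AB|$, and this number need not be known. If $R$ is a fixed field, the time can be reduced to $O(t^{1.626})$.*

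To our knowledge this is the first truly subquadratic bound for general groups, even allowing randomization and even for computing only the set $AB$. Some consequences follow.

- **Pauli Sums:** Consider two linear combinations of $k$-qubit Pauli strings whose pairwise products involve $t$ distinct strings. They can be multiplied with $O(kt^{1.626})$ operations. Apply Theorem 1 in the Pauli group, where the product set has size at most $4t$, and then merge the four phases. The usual method evaluates all pairwise products; see for example [MBKK26].
- **Permutations and Matrices:** Given the distributions of two independent random permutations or invertible matrices, the exact distribution of their product can be computed with $O(t^{1.626})$ operations. Here $t$ is the support size of the result.
- **Noncommutative Polynomials:** Words embed in a free group. Hence two noncommutative polynomials of degree at most $d$ over a field can be multiplied with $O(dt^{1.626})$ operations, where $t$ counts the distinct concatenations of their monomials.

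If only the product set is needed, randomization gives a smaller exponent.

**Theorem 2 (Product Sets).** *Let $\omega\le5/2$. Given finite subsets $A,B$ of a black-box group, we can compute a subset of $AB$ in expected time $\widetilde O(t^{(5-\omega)/(4-\omega)})$, where $t=|AB|$. This subset equals $AB$ with probability at least $1-1/t$.*

When $AB$ is large, one may want the convolution only on a prescribed set $C$. This includes the problem of 3SUM in preprocessed universes. Over the integers, Chan and Lewenstein [CL15] achieved query time $\widetilde O(n^{13/7})$, which was later improved [CVX23, KPS25] to $\widetilde O(n^{3/2})$. Our exponent is weaker, but it holds in every group.

**Theorem 3 (Preprocessed Universes).** *Let $A,B,C$ be subsets of size at most $n$ of a black-box group. After preprocessing in expected time $\widetilde O(n^2)$, we can answer the following query in deterministic time $\widetilde O(n^{(7+3\omega)/(5+\omega)})$: given $f$ supported in $A$ and $g$ supported in $B$, return $(f\star g)(c)$ for all $c\in C$.*

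For $\omega=2.372$ [ADV+25], the exponents in Theorems 2 and 3 are below $1.615$ and $1.915$. A recent preprint [Ope26] bounds the matrix multiplication exponent in characteristic zero by $9/4$, which gives $1.572$ and $1.897$. None of our proofs depends on that preprint.

Appendix A puts these results in context. Near-linear time in all groups would imply almost quadratic matrix multiplication. In cancellative monoids, $\Omega(t^2)$ multiplications are necessary.

### 1.2 Technical Overview

#### 1.2.1 Deterministic Algorithm

The algorithm has three parts. Part 1 reduces convolution to one matrix product, provided that $A$ has a suitable covering. Parts 2 and 3 construct the covering.

**Part 1: Baby Steps & Giant Steps.** Suppose that $A\subseteq XY$, where $|X|,|Y|\approx\sqrt t$ and $Y\subseteq A$. Then $f$ is a sum of $|X|$ translated functions, each supported on $Y$. Convolving such a function with $g$ means taking a linear combination of the $|Y|$ translates of $g$.

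Because $Y\subseteq A$, all these translates are supported in $AB$, so they form a $\sqrt t\times t$ matrix. One matrix product computes all the linear combinations, and we then translate them into place. This is the pattern of Brent and Kung's algorithm for composing power series [BK78]. Puchinger and Wachter-Zeh [PW18] used the same pattern to multiply dense skew polynomials. In those settings the covering comes from writing integers in base $\sqrt t$. In ours, its existence is the main issue.

**Part 2: One Side Can Be Covered.** The covering need not exist for a prescribed side. If $B=\{0\}$ and $A\subseteq\mathbb Z$ has distinct pairwise differences, then every nontrivial translate of $Y\subseteq A$ meets $A$ in at most one point. However, the problem is symmetric in its two factors, and one of them always works.

**Lemma 4 (Covering).** *Let $A,B$ be nonempty finite subsets of a group, and let $t=|AB|$. In deterministic time $\widetilde O(t^{3/2})$ we can find sets $X,Y$ with $|Y|<7\sqrt t$ and $|X|\le7\sqrt t\ln t+2$ such that*
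$$Y\subseteq A\subseteq XY\qquad\text{or}\qquad Y\subseteq B\subseteq YX.$$

The reason is an energy inequality. If a product set is small, then at least one of its factors has many solutions to $y_1y_2^{-1}=y_3y_4^{-1}$. This applies to every pair of subsets of $A$ and $B$.

**Part 3: Finding the Covering Greedily.** We scan $A$ once and insert an element into $Y$ whenever it has few representations as $y_1y_2^{-1}y_3$ with $y_i\in Y$. This rule keeps the energy of $Y$ small. We do the same for $B^{-1}$.

By Part 2, the two sets cannot both grow beyond $O(\sqrt t)$. On a side that stays small, every rejected element has many representations. A greedy set cover then yields $X$.

**Comparison to Known Coverings.** Every finite group is a product of two sets of size $O(\sqrt{|G|})$ [FKL88, KL92]. Alon, Bukh and Sudakov [ABS09] prove related statements for sets with small doubling. In our setting, random sampling together with Ruzsa's triangle inequality gives $|X||Y|\approx|AA^{-1}|\le t^2/|B|$. Lemma 4 removes the extra factor $t/|B|$ and is deterministic. Its proof uses a maximality argument in the spirit of Ruzsa's covering lemma [Ruz99].

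#### 1.2.2 Randomized Algorithms

For product sets, it does no harm to find a product several times. We therefore take a larger set $Y$, so that each $a\in A$ has many factorizations $xy$, and we keep only a random sample of the matrix columns. Each pair $(a,b)$ survives through some factorization with constant probability.

For Theorem 3 we factor the outputs instead of the inputs. We fix one solution $a_cb_c=c$ inside a small random grid. Every solution $ab=c$ then satisfies $a_c^{-1}a=b_cb^{-1}$. Solutions for which this quotient is frequent are summed by a matrix product, and the others are stored in a list. This use of Fredman's trick with a frequency threshold follows Chan, Vassilevska Williams and Xu [CVX23].

### 1.3 Discussion and Open Problems

We break the quadratic bound, but we do not determine the optimal exponent.

**Faster Algorithms?**

1. Can sparse convolutions be computed in time $t^{\omega/2+o(1)}$ in every group? This would match Proposition 15. Our exponents in Theorems 1 and 2 remain $3/2$ even if $\omega=2$.
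2. Do $t^{1+o(1)}$ group operations suffice if other computation is free?

**Stronger Guarantees?**

3. Can Theorem 2 be derandomized?
4. Our parameter $t$ also counts products whose coefficients cancel. Is there a subquadratic algorithm in terms of the number of nonzero values of $f$, $g$ and $f\star g$?

## 2 Preliminaries

**Machine Model.** In a *black-box group*, every element has a unique name, and the names are totally ordered. A *group operation* multiplies two elements, inverts an element, or compares two names. Time is the total number of Word RAM steps, group operations and ring operations, including tests for zero.

Sets and functions are stored in balanced search trees, so an access costs logarithmic time. The notation $\widetilde O$ hides factors polylogarithmic in $t$, or in $n$ for Theorem 3. All input sets are nonempty. In particular,
$$\max\{|A|,|B|\}\le t\le|A||B|.$$

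**Matrix Multiplication.** We let $\omega\in[2,3)$ be any constant such that $s\times s$ matrices over the ring in question can be multiplied in time $O(s^\omega)$. In Theorem 2 this refers to Boolean matrices. Over every fixed field, and for Boolean matrices, we may take $\omega=2.372$ [ADV+25]. Over every fixed field, an $s\times s$ matrix can be multiplied with an $s\times s^2$ matrix in time $O(s^{3.2517})$ [LU18].

**Notation.** For a finite set $S\subseteq G$, let $S^{-1}=\{s^{-1}:s\in S\}$ and
$$r_S(x)=\bigl|\{(s_1,s_2)\in S^2:s_1s_2^{-1}=x\}\bigr|.$$
Then $r_S(x)\le|S|$ and $\sum_xr_S(x)=|S|^2$. We also write
$$\rho_S(a)=\bigl|\{(s_1,s_2,s_3)\in S^3:s_1s_2^{-1}s_3=a\}\bigr|=\sum_{s\in S}r_S(as^{-1}).$$

The *reflection* of $f$ is $f^\vee(x)=f(x^{-1})$. Since $(f\star g)^\vee=g^\vee\star f^\vee$, we may replace an instance with supports $(A,B)$ by one with supports $(B^{-1},A^{-1})$. This does not change $t$.

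**Energy.** The *energy* of $S$ is $E(S)=\sum_xr_S(x)^2$. It counts the solutions of $s_1s_2^{-1}=s_3s_4^{-1}$ in $S$. This equation is equivalent to $s_3^{-1}s_1=s_4^{-1}s_2$, so $E(S)=E(S^{-1})$. The next inequality is standard (see [Tao08]), and we include its short proof.

**Lemma 5 (Energy of the Factors).** *For nonempty finite $S,T\subseteq G$,*
$$E(S)\,E(T)\ge\frac{|S|^4|T|^4}{|ST|^2}.$$

*Proof.* Let $Q$ count the solutions of $su=s'u'$ with $s,s'\in S$ and $u,u'\in T$. The $|S||T|$ products take only $|ST|$ values, so Cauchy–Schwarz gives $Q\ge|S|^2|T|^2/|ST|$.

The equation is equivalent to $s'^{-1}s=u'u^{-1}$. Applying Cauchy–Schwarz again,
$$Q=\sum_xr_{S^{-1}}(x)\,r_T(x)\le\sqrt{E(S)E(T)}.\qquad\square$$

## 3 Deterministic Algorithm

This section proves Theorem 1. We first construct a small set that represents one of the two factors, then turn it into a covering, and finally compute the convolution.

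### 3.1 The Key Step: Finding a Template

Let $m\ge1$ be an integer and let $\theta\ge m$. A set $Y\subseteq A$ is an *$(m,\theta)$-template for $A$* if $|Y|<m$ and $\rho_Y(a)\ge\theta$ for all $a\in A\setminus Y$.

> **Algorithm 1**
>
> **Input:** A finite set $A\subseteq G$ and parameters $\theta\ge m\ge1$
>
> **Output:** An $(m,\theta)$-template for $A$, or *fail*
>
> 1. Set $Y\gets\emptyset$.
> 2. For each $a\in A$:
>    - If $\rho_Y(a)<\theta$, insert $a$ into $Y$.
>    - If now $|Y|=m$, return *fail*.
> 3. Return $Y$.

**Lemma 6 (Correctness and Running Time of Algorithm 1).** *Algorithm 1 uses $O(m|A|)$ multiplications, inversions and dictionary accesses. If it returns a set, that set is an $(m,\theta)$-template for $A$. If it fails, its final set $Y\subseteq A$ satisfies $|Y|=m$ and $E(Y)\le10\theta m$.*

*Proof.* We maintain the nonzero values of $r_Y$ in a dictionary. Evaluating $\rho_Y(a)=\sum_{y\in Y}r_Y(ay^{-1})$ takes $|Y|$ accesses, and an insertion takes $2|Y|+1$ updates. This proves the bound on the cost.

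The value $\rho_Y(a)$ never decreases as $Y$ grows. Hence every rejected element satisfies $\rho_Y(a)\ge\theta$ at the end, and a returned set is a template.

It remains to bound the energy. Suppose that $a$ is inserted when $|Y|=k$. We count the solutions of $y_1y_2^{-1}=y_3y_4^{-1}$ in $Y\cup\{a\}$ that involve $a$.

- *Exactly one coordinate equals $a$.* Depending on its position, the equation reads
$$a=y_3y_4^{-1}y_2,\qquad a=y_4y_3^{-1}y_1,\qquad a=y_1y_2^{-1}y_4,\qquad\text{or}\qquad a=y_2y_1^{-1}y_3.$$
Each case has $\rho_Y(a)<\theta$ solutions.
- *At least two coordinates equal $a$.* There are $6$ ways to choose two such positions and $k+1$ values for a third coordinate. The equation then determines the fourth.

Thus the insertion increases the energy by at most $4\theta+6(k+1)$. Summing over $k=0,\dots,m-1$ gives
$$E(Y)\le4\theta m+3m(m+1)\le4\theta m+6m^2\le10\theta m.\qquad\square$$

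**Lemma 7 (One Side Succeeds).** *Let $t=|AB|$ and $\theta\ge m$. If $m^3>10\theta t$, then Algorithm 1 succeeds on $A$ or on $B^{-1}$.*

*Proof.* Suppose that both runs fail. By Lemma 6 there are $m$-element sets $S\subseteq A$ and $T\subseteq B$ with $E(S)\le10\theta m$ and $E(T)=E(T^{-1})\le10\theta m$. Since $|ST|\le t$, Lemma 5 gives
$$(10\theta m)^2\ge m^8/t^2.$$
This means $m^3\le10\theta t$, a contradiction. $\square$

### 3.2 From Templates to Coverings

We now use templates with $\theta=m$.

**Lemma 8 (Greedy Cover).** *Given an $(m,m)$-template $Y$ for $A$, we can compute a set $X$ with $A\subseteq XY$ and $|X|\le m\ln|A|+2$. This takes $O(m|A|)$ multiplications, inversions, and dictionary or priority queue accesses.*

*Proof.* Start with $X=\{1\}$ and with the set $U=A\setminus Y$ of uncovered elements. While $U\ne\emptyset$, choose $x\in YY^{-1}$ maximizing $|xY\cap U|$. Add $x$ to $X$ and remove $xY$ from $U$.

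At every step,
$$\sum_xr_Y(x)\,|xY\cap U|=\sum_{a\in U}\sum_{y\in Y}r_Y(ay^{-1})=\sum_{a\in U}\rho_Y(a)\ge m|U|.$$
The weights $r_Y(x)$ are supported on $YY^{-1}$ and sum to $|Y|^2<m^2$. Hence the chosen $x$ covers at least $|U|/m$ elements. After $k$ steps we have $|U|\le|A|e^{-k/m}$, so there are at most $m\ln|A|+1$ steps.

For the implementation, keep the numbers $|xY\cap U|$ for $x\in YY^{-1}$ in a priority queue. An element $a$ contributes only to keys of the form $ay^{-1}$ with $y\in Y$. It therefore causes at most $|Y|$ updates during initialization and at most $|Y|$ updates when it is removed. Listing $xY\cap U$ takes $|Y|$ accesses per step, and there are at most $|A|$ steps. $\square$

*Proof of Lemma 4.* For $m=2,4,8,\dots$, run Algorithm 1 with $\theta=m$ on $A$ and on $B^{-1}$. Stop as soon as one run succeeds. By Lemma 7 this happens at the latest when $m^2>10t$, so the final value satisfies $m\le2\sqrt{10t}<7\sqrt t$.

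Apply Lemma 8 to the template found. If it is a template for $A$, we obtain $Y\subseteq A\subseteq XY$. If it is a template for $B^{-1}$, we obtain $Y'\subseteq B^{-1}\subseteq X'Y'$. Then $X=X'^{-1}$ and $Y=Y'^{-1}$ satisfy $Y\subseteq B\subseteq YX$.

The size bounds follow from $|A|,|B|\le t$. The cost of the round with parameter $m$ is $\widetilde O(mt)$, and these costs sum to $\widetilde O(t^{3/2})$. $\square$

### 3.3 Computing the Convolution

> **Algorithm 2**
>
> **Input:** Functions $f,g\colon G\to R$ with finite supports $A,B$
>
> **Output:** $f\star g$
>
> 1. Compute $X,Y$ by Lemma 4. Reflect the instance if necessary, so that $Y\subseteq A\subseteq XY$.
> 2. For each $a\in A$, choose one pair $(x,y)\in X\times Y$ with $xy=a$ and set $F[x,y]\gets f(a)$. Set all other entries of $F\in R^{X\times Y}$ to zero.
> 3. Compute $Z\gets YB$. Define $M\in R^{Y\times Z}$ by $M[y,z]\gets g(y^{-1}z)$.
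> 4. Compute $H\gets FM$.
> 5. Set $h\gets0$. For each $(x,z)$ with $H[x,z]\ne0$, add $H[x,z]$ to $h(xz)$.
> 6. Return $h$, or $h^\vee$ if the instance was reflected.

**Lemma 9 (Correctness of Algorithm 2).** *Algorithm 2 returns $f\star g$.*

*Proof.* If Lemma 4 gives $Y\subseteq B\subseteq YX$, then $Y^{-1}\subseteq B^{-1}\subseteq X^{-1}Y^{-1}$. So reflection puts us in the case required by Step 1, and it suffices to treat that case.

Write $[c]$ for the function with value $1$ at $c$ and $0$ elsewhere. Step 2 ensures that $f=\sum_{x,y}F[x,y]\,[xy]$. For each $y\in Y$ we have $yB\subseteq Z$, so we may substitute $z=yb$ to obtain
$$h=\sum_{x\in X}\sum_{y\in Y}\sum_{z\in Z}F[x,y]\,g(y^{-1}z)\,[xz]
=\sum_{x\in X}\sum_{y\in Y}\sum_{b\in B}F[x,y]\,g(b)\,[xyb]=f\star g.\qquad\square$$

**Lemma 10 (Running Time of Algorithm 2).** *Algorithm 2 runs in time $\widetilde O(t^{(\omega+1)/2})$ and uses $\widetilde O(t^{3/2})$ group operations. Over a fixed field it can be implemented in time $O(t^{1.626})$.*

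*Proof.* Step 1 takes time $\widetilde O(t^{3/2})$ by Lemma 4. Since $Y\subseteq A$, we have $Z\subseteq AB$ and hence $|Z|\le t$. Step 2 can be done by scanning $X\times Y$. Steps 2, 3 and 5 together take time
$$\widetilde O\bigl(|X||Y|+|Y||B|+|Y||Z|+|X||Z|\bigr)=\widetilde O(t^{3/2}).$$

Step 4 uses no group operations. Let $s=\max\{|X|,|Y|,\lceil\sqrt{|Z|}\rceil\}$, so that $s=\widetilde O(\sqrt t)$. After padding with zeros, Step 4 multiplies an $s\times s$ matrix with an $s\times s^2$ matrix. Splitting this into $s$ square products takes time $O(s^{\omega+1})=\widetilde O(t^{(\omega+1)/2})$. Over a field, rectangular multiplication takes time $O(s^{3.2517})=O(t^{1.626})$. $\square$

Lemmas 9 and 10 prove Theorem 1. To obtain the set $AB$ deterministically, convolve the indicator functions of $A$ and $B$ over $\mathbb Q$.

## 4 Randomized Algorithms

We prove Theorem 2 in Section 4.1 and Theorem 3 in Section 4.2.

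### 4.1 Faster Product Sets

Assume that $\omega\le5/2$. Let $n=\max\{|A|,|B|,2\}$, so that $t\le n^2$.

> **Algorithm 3**
>
> **Input:** Finite sets $A,B\subseteq G$
>
> **Output:** A set $P\subseteq AB$
>
> 1. For $\tau=1,2,4,\dots$, let $m=\lceil4\tau^{1/(4-\omega)}\rceil$ and $\theta=m^3/(16\tau)$. Run Algorithm 1 on $A$ and on $B^{-1}$, and stop at the first success.
> 2. Reflect the instance if necessary, so that the resulting set $Y$ is a template for $A$. Set $P\gets YB$.
> 3. Repeat $\lceil4\ln n\rceil$ times, making all random choices independently:
>    - Put each $x\in YY^{-1}$ into $X$ with probability $r_Y(x)/m$.
>    - Put each $z\in YB$ into $Z$ with probability $q=m/\theta$.
>    - Let $F[x,y]=1$ if $xy\in A$, and let $M[y,z]=1$ if $y^{-1}z\in B$. All other entries are zero.
>    - Compute the Boolean product $FM$, and add $xz$ to $P$ whenever $(FM)[x,z]=1$.
> 4. Return $P$, or $P^{-1}$ if the instance was reflected.

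Since $\omega\ge2$, we have $m^2\ge16\tau$ and thus $\theta\ge m$. So the calls to Algorithm 1 are valid and $q\le1$. Also $r_Y(x)\le|Y|<m$, so all the probabilities are well defined.

**Lemma 11 (Correctness of Algorithm 3).** *Step 1 stops with $\tau<2t$. The output is always contained in $AB$, and it equals $AB$ with probability at least $1-1/t$.*

*Proof.* If $\tau\ge t$, then $10\theta t\le\frac{10}{16}m^3<m^3$, so one of the two runs succeeds by Lemma 7. This proves the first claim.

We have $YB\subseteq AB$. Every element added in Step 3 has the form $xz=(xy)(y^{-1}z)$ with $xy\in A$ and $y^{-1}z\in B$. Hence $P\subseteq AB$.

Now fix $a\in A$ and $b\in B$. If $a\in Y$, then Step 2 finds $ab$. Otherwise, consider one repetition of Step 3. For $y\in Y$, let $\mathcal E_y$ be the event that $ay^{-1}\in X$ and $yb\in Z$. If $\mathcal E_y$ occurs, then $(FM)[ay^{-1},yb]=1$ and the algorithm adds $ab$.

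Distinct elements $y$ give distinct elements $ay^{-1}$ and distinct elements $yb$. The events $\mathcal E_y$ are therefore independent. Moreover,
$$\sum_{y\in Y}\Pr(\mathcal E_y)=\frac qm\sum_{y\in Y}r_Y(ay^{-1})=\frac{\rho_Y(a)}\theta\ge1.$$
Thus one repetition misses $ab$ with probability at most $1/e$, and all repetitions miss it with probability at most $n^{-4}$. A union bound over the at most $n^2$ pairs bounds the error probability by $n^{-2}\le1/t$. $\square$

**Lemma 12 (Running Time of Algorithm 3).** *The expected running time is $\widetilde O(t^{(5-\omega)/(4-\omega)})$.*

*Proof.* By Lemma 11, the final value of $m$ is $O(t^{1/(4-\omega)})$. Steps 1 and 2 take time $\widetilde O(tm)$, which is within the bound.

In one repetition of Step 3, sampling takes time $\widetilde O(m^2+t)$. We split the matrix product into at most $(|X|/m+1)(|Z|/m+1)$ products of $m\times m$ blocks. Each takes time $\widetilde O(m^\omega)$, including building the blocks and reading the result.

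The sizes $|X|$ and $|Z|$ are independent. Their expectations are at most $|Y|^2/m\le m$ and $qt=16\tau t/m^2$. Hence one repetition takes expected time
$$\widetilde O\bigl(t\,\tau\,m^{\omega-3}+m^\omega+t\bigr).$$
Since $m\ge\tau^{1/(4-\omega)}$ and $\omega<3$, we have $\tau m^{\omega-3}\le\tau^{1/(4-\omega)}=O(t^{1/(4-\omega)})$. This bounds the first term. The second term is $O(t^{\omega/(4-\omega)})$, which is within the bound because $\omega\le5-\omega$. $\square$

Lemmas 11 and 12 prove Theorem 2.

### 4.2 Preprocessed Universes

Let $A,B,C$ have size at most $n$, and set
$$K=n^{(3-\omega)/(5+\omega)},\qquad p=\sqrt{K/n}.$$
A *solution for* $c\in C$ is a pair $(a,b)\in A\times B$ with $ab=c$. Let $S_c$ be the set of solutions for $c$. We define the set of frequent quotients by
$$W=\{y:r_{A^{-1}}(y)\ge n/K^2\}.$$
Since $\sum_yr_{A^{-1}}(y)\le n^2$, we have $|W|\le K^2n$.

Sample $X\subseteq A$ and $Z\subseteq B$ by keeping each element independently with probability $p$. Call $c$ *anchored* if $S_c$ contains a pair from $X\times Z$, and in that case fix one such pair $(a_c,b_c)$. Let $L$ be the list of all solutions $(a,b)$ for which $c=ab$ is not anchored, or $c$ is anchored and $a_c^{-1}a\notin W$.

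**Lemma 13 (Preprocessing).** *In expected time $\widetilde O(n^2)$ we can compute $W$, $X$, $Z$, the anchors and $L$ such that $|X|,|Z|\le6\sqrt{Kn}$ and $|L|\le12n^2/K$.*

*Proof.* One attempt takes time $\widetilde O(n^2)$ by enumerating $A\times A$ and $A\times B$. The expected sizes of $X$ and $Z$ are at most $pn=\sqrt{Kn}$. We bound the two parts of $L$ separately.

Distinct pairs in $S_c$ differ in both coordinates. Hence $c$ is unanchored with probability $(1-p^2)^{|S_c|}$. Using $ke^{-p^2k}\le p^{-2}$, the expected contribution of the unanchored elements is
$$\sum_{c\in C}|S_c|(1-p^2)^{|S_c|}\le\frac n{p^2}=\frac{n^2}K.$$

Every other entry $(a,b)$ of $L$ comes with a pair $(a',b')\in X\times Z$ such that $a'^{-1}a=b'b^{-1}\notin W$. A fixed pair $(a',b')$ lies in $X\times Z$ with probability $p^2$. The expected number of such entries is therefore at most
$$p^2\sum_{y\notin W}r_{A^{-1}}(y)\,r_B(y)\le\frac Kn\cdot\frac n{K^2}\cdot n^2=\frac{n^2}K.$$

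By Markov's inequality, each of the three required bounds fails with probability at most $1/6$. We repeat until all three hold, which takes at most two attempts in expectation. $\square$

**Lemma 14 (Queries).** *Given the data from Lemma 13, a query can be answered in deterministic time $\widetilde O(n^2/K)$.*

*Proof.* Define $F\in R^{X\times W}$ by $F[x,y]=f(xy)$, and define $M\in R^{W\times Z}$ by $M[y,z]=g(y^{-1}z)$. For anchored $c$, the substitution $a=a_cy$ gives
$$(FM)[a_c,b_c]=\sum_{y\in W}f(a_cy)\,g(y^{-1}b_c)=\sum_{\substack{(a,b)\in S_c\\ a_c^{-1}a\in W}}f(a)\,g(b).$$
The solutions missing from this sum are exactly those in $L$ with product $c$. For unanchored $c$, all solutions lie in $L$. Thus we obtain every value $(f\star g)(c)$ by computing $FM$ and scanning $L$ once.

The scan takes time $\widetilde O(n^2/K)$. We build and multiply the matrices in square blocks of size $\lceil\sqrt{Kn}\rceil$. This takes time
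$$\widetilde O\bigl(K^2n\,(Kn)^{(\omega-1)/2}\bigr)=\widetilde O\bigl(K^{(\omega+3)/2}n^{(\omega+1)/2}\bigr)=\widetilde O(n^2/K),$$
where the last step uses $K^{(\omega+5)/2}=n^{(3-\omega)/2}$. $\square$

Since $n^2/K=n^{(7+3\omega)/(5+\omega)}$, Theorem 3 follows. To answer a 3SUM query on subsets $A'\subseteq A$, $B'\subseteq B$ and $C'\subseteq C$, use the indicator functions of $A'$ and $B'$ over $\mathbb Q$ and inspect the values on $C'$.

## A Hard and Easy Cases

The first proposition is a direct consequence of the embedding of Cohn and Umans.

**Proposition 15 (Permutation Groups).** *Suppose that sparse convolutions over a field can be computed in time $O(t^c)$ in every black-box group. Then $N\times N$ matrices over that field can be multiplied in time $N^{2c+o(1)}$. The same implication holds from product sets to Boolean matrix multiplication.*

*Proof.* We use the following result [CU03]. The symmetric group on $k(k+1)/2$ points has subgroups $H_1,H_2,H_3$, each of order $N_k=1!\,2!\cdots k!$, such that $h_1h_2h_3=1$ with $h_i\in H_i$ forces $h_1=h_2=h_3=1$. The whole group has order $N_k^{2+o(1)}$.

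Since $N_{k+1}=N_k^{1+o(1)}$, we may pad the matrices so that $N=N_k$. A group operation then takes time polylogarithmic in $N$. Index the two matrices $P,Q$ by $H_1\times H_2$ and $H_2\times H_3$, and set
$$f(h_1h_2^{-1})=P[h_1,h_2],\qquad g(h_2h_3^{-1})=Q[h_2,h_3].$$
The property above implies that $f$ and $g$ are well defined and that $(f\star g)(h_1h_3^{-1})=(PQ)[h_1,h_3]$. Also $t\le N^{2+o(1)}$. In the Boolean case, test membership in the product of the two supports instead. $\square$

Cancellation laws alone do not suffice for Theorems 1 and 2.

**Proposition 16 (Cancellative Monoids).** *Consider a randomized algorithm that outputs $|AB|$ with probability at least $2/3$ in every black-box cancellative monoid. For every $n\ge2$, it makes at least $n^2/3$ multiplications in expectation on some instance with $|A|=|B|=|AB|=n$.*

*Proof.* Take letters $a_i,b_i,c_i$ for $i\in\mathbb Z/n\mathbb Z$, and one more letter $c_*$. Let $T\colon(\mathbb Z/n\mathbb Z)^2\to(\mathbb Z/n\mathbb Z)\cup\{*\}$ be a table with no repeated entry in any row or column. Impose the rules $a_ib_j\to c_{T(i,j)}$ on words.

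The left-hand sides cannot overlap, and none contains a letter $c_k$. Hence every word has a unique normal form. The normal forms are exactly the words without a factor $a_ib_j$, and they form a monoid. We use these words as names; the set of names does not depend on $T$.

Left multiplication by $a_i$ replaces an initial letter $b_j$ by $c_{T(i,j)}$, and otherwise prepends $a_i$. This map is injective because row $i$ has no repeated entry. Left multiplication by any other letter simply prepends it. Right multiplication is symmetric, so the monoid is cancellative. Moreover, a multiplication of two normal forms reads at most one entry of $T$, namely at their junction.

Let $A=\{a_i\}_i$ and $B=\{b_j\}_j$. For the table $T(i,j)=i+j$ we have $|AB|=n$. Replacing any single entry by $*$ gives a valid table with $|AB|=n+1$. The algorithm behaves identically on the two tables until it reads that entry. On the original table it must therefore read each entry with probability at least $1/3$. Summing over the $n^2$ entries proves the claim. $\square$

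For contrast, we record the routine fact that some non-abelian groups, such as the crystallographic groups, allow near-linear time.

**Proposition 17 (Finite Extensions of $\mathbb Z^d$).** *Fix a group with a normal subgroup $\mathbb Z^d$ of finite index, and fix coset representatives $u_1,\dots,u_k$. Suppose that $f,g$ have nonnegative integer values at most $\Delta$ and are supported on elements $vu_i$, given as pairs $(v,i)$ with $\|v\|_\infty\le U$. Then $f\star g$ can be computed in deterministic time $O(t\operatorname{polylog}(U\Delta))$.*

*Proof.* We have $(vu_i)(wu_j)=(v+M_iw+s_{ij})\,u_{\ell(i,j)}$ for fixed invertible integer matrices $M_i$, vectors $s_{ij}$ and indices $\ell(i,j)$. Each of the $k^2$ pairs of cosets thus contributes one nonnegative convolution in $\mathbb Z^d$ with at most $t$ nonzero outputs. Kronecker substitution turns it into a convolution of vectors of length $O(U^d)$.

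By [BFN22, Theorem 1.1], two nonnegative integer vectors of length $N$ can be convolved in deterministic time $O(t\operatorname{polylog}(N\Delta'))$, where $t$ bounds the number of nonzero outputs and $\Delta'$ bounds their values. Here $\Delta'\le N\Delta^2$. Adding the $k^2$ results gives $f\star g$. $\square$
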